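# The Computational Price of Universal Coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hassani and Urbanke made polar codes universal by arranging polar blocks in a staircase. Their codes are much longer than codes designed for a single channel, and they asked whether this increase can be avoided.

We show that in general it cannot. We exhibit two symmetric memoryless channels with essentially the same capacity. At blocklength $N$, either channel alone can be used in polynomial time with a gap to capacity of order $N^{-1/2}$. One code attains this gap on both channels if decoding time is unlimited. But if one code must serve both channels and be decoded efficiently, the best gap is of order exactly $(\log N/N)^{1/3}$, and a staircase attains it. The scaling exponent therefore rises from 2 to 3.

The converse assumes nothing about how the decoder is organized. For one version of the channels it holds for all linear codes, assuming that learning parity with noise is hard. For a second version, whose likelihoods are available through an oracle, it holds unconditionally for all codes.

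The input symbols of our channels consist of $\mathrm{poly}(N)$ bits. The binary-input case remains open.

## I. Introduction

Suppose that the transmitter knows only a set $\mathcal W$ containing the channel, while the receiver knows the channel itself. If the uniform input is optimal for every member of $\mathcal W$, one code can approach the smallest of their capacities [1]. Such a code is called *universal*.

In practice we also care how long the code is. A family of codes has *scaling exponent* $\mu$ if a gap $\epsilon$ to capacity requires blocklength about $\epsilon^{-\mu}$. Random codes are universal and have the optimal exponent 2, but no efficient decoder is known for them. Polar codes [2] with large kernels are efficient and have exponents arbitrarily close to 2 [3], [4], but they are designed for one channel. Indeed, standard polar codes are not universal under successive decoding [5].

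Several constructions are both efficient and universal on binary-input memoryless symmetric (BMS) channels. They include spatially coupled codes [6], the two schemes of Hassani and Urbanke [7], the transform of Şaşoğlu and Wang [8], and recent uncoupled LDPC ensembles [9]. None is known to approach exponent 2. For spatial coupling, heuristics point to exponent 3 [10]; see also [11]. Reed–Muller codes are universal [12], [13] and have exponent 2 on the erasure channel [14], but no efficient decoder is known for them at constant rate on general channels.

The first open question of [7] asks whether some other low-complexity solution avoids the increase in blocklength. Information-theoretic converses cannot give a negative answer, since random codes suffer no such increase. A negative answer has to use the limited resources of the decoder, and it has to hold whichever code the designer picks.

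We give such an answer for a pair of channels. Up to constant factors, the optimal gaps are as follows.

| | one known channel | both channels |
|---|---|---|
| unlimited decoding | $N^{-1/2}$ suffices | $N^{-1/2}$ |
| efficient decoding | $N^{-1/2}$ suffices | $(\log N/N)^{1/3}$ |

The precise statement is Theorem 3. To our knowledge, it is the first converse for universal coding that separates these cases without restricting the architecture of the decoder.

Several ingredients are borrowed. The staircase is that of [7]. Turning successful guesses into a short description is the compression method of Gennaro and Trevisan [15]. Our two simulations of the channel follow the treatment of key-dependent messages by Black, Rogaway and Shrimpton [16] and by Applebaum, Cash, Peikert and Sahai [17]. The main new step, in Section V, shows that every successful decoding strategy incurs one of the two losses of a staircase.

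Let us fix notation and recall two facts. Throughout, $N$ is the number of channel uses, $a\ge3$ is a fixed integer, and
$$b=N^a,\qquad k=b/N,\qquad n=\lceil N^{2/3}(\ln N)^{1/3}\rceil .$$
A *packet* is an element of $\mathbb F_2^b$. Linear means $\mathbb F_2$-linear, $\log$ is to base two, and $o(1)$ refers to $N\to\infty$. A decoder is *efficient* if it is a circuit of size polynomial in $N$. It may depend arbitrarily on the code.

**Assumption (Learning Parity with Noise, LPN [18], [19]).** There is a $\beta\in(0,1)$ with the following property. Let $s\in\mathbb F_2^k$ and $A\in\mathbb F_2^{\mathrm{poly}(k)\times k}$ be uniform, and let $e$ have i.i.d. Bernoulli$(k^{-\beta})$ entries. Then every family of polynomial-size circuits recovers $s$ from $(A,As+e)$ with probability tending to zero.

*Discussion:* One can always add noise to the samples, so the assumption for $\beta$ implies it for every smaller positive value. Whenever we use it, we choose $a$ so that $1/(a-1)\le\beta$. It then applies to dimension $k=N^{a-1}$ and noise rate $1/N$.

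**Lemma 1 (Inner Code).** Let $t=2k$ and $b'=b-2t\lceil\log(b+1)\rceil$, so that $b'/b=1-O(\log N/N)$. There is a linear code of length $b$ and dimension $b'$ that corrects $t$ errors in polynomial time. A uniform packet lies within distance $t$ of this code with probability at most $(b+1)^{-t}$, and it has weight at most $t$ with probability at most $2^{-b'}$.

*Proof:* Take a subcode of a shortened BCH code. A ball of radius $t$ has at most $(b+1)^t$ points. ∎

## II. The Two Channels

An input symbol is a triple of packets $x=(u,v,w)$.

The first channel, $\mathsf e$, erases the whole symbol with probability $1/2$ and otherwise delivers it intact.

The second channel has triangular interference. At each use it independently draws

- maps $F:\mathbb F_2^b\to\mathbb F_2^b$ and $G:\mathbb F_2^{2b}\to\mathbb F_2^b$,
- a state $\theta$, which is *good* or *bad* with equal probability,
- noise packets $e,e'$ with i.i.d. Bernoulli$(1/N)$ entries, and a uniform packet $r$.

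It outputs $(F,G,y,z)$, where
$$
y=\begin{cases}v+F(u)+e,&\theta\text{ good},\\ r,&\theta\text{ bad},\end{cases}
\qquad z=w+G(u,v)+e'. \tag{1}
$$
The state is not part of the output.

We consider two versions of this channel. In $\mathsf w_{\rm lin}$, the maps $F$ and $G$ are uniformly random matrices, which the decoder reads in full. In $\mathsf w_{\rm orc}$, they are uniformly random functions, which the decoder queries at points of its choice. Two queries suffice to evaluate the likelihood of any input symbol. We write $\mathsf w$ when a statement applies to both versions.

Suppose that all packets are words of the inner code. A noise packet has weight above $t$ with probability at most $e^{-k/3}$. Hence, except with probability $O(Ne^{-k/3})$, the receiver of $\mathsf w$ can do the following for every symbol.

- **(R1)** Given $u$, it determines the state by trying to decode $y+F(u)$. If the state is good, it recovers $v$.
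- **(R2)** Given $u$ and $v$, it recovers $w$.

*Discussion:* A symbol is a caricature of a polar block under successive decoding. On $\mathsf w$, the first index must be supplied from outside and the last one can always be decoded. Whether the middle index can be decoded depends on the noise, and the decoder finds out only when it gets there. On $\mathsf e$ the same capacity is spread evenly over the three indices. This misalignment is of the kind that prevents polar codes from being universal.

## III. Capacity Gap

The capacity of $\mathsf e$ is $3b/2$ bits. The capacity of $\mathsf w$ is at most $3b/2$, as we see by revealing the state. With uniform input, $(y,z)$ is uniform given $(F,G)$, and
$$H(y,z\mid x,F,G)\le 1+b/2+2b\,h_2(1/N),$$
where $h_2$ is the binary entropy function. Thus both capacities, and the compound capacity, equal $3/2-O(\log N/N)$ packets per use. The correction is negligible at the scales we consider.

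A *code* is any map from a set of $2^K$ messages to sequences of $N$ symbols. Its *gap* is
$$\epsilon=\frac32-\frac{K}{bN}.$$
Error probability always means block error probability for a uniform message $M$.

We will also use a larger family of channels. Identify packets with elements of $\mathbb F_{2^b}$. For $\alpha\in\mathbb F_{2^b}$, let $\mathsf w_\alpha$ be $\mathsf w_{\rm lin}$ preceded by the linear bijection
$$A_\alpha(u,v,w)=(u+\alpha v+\alpha^2w,\ v,\ w).$$
In particular, $\mathsf w_0=\mathsf w_{\rm lin}$.

Let us first check that neither efficiency nor universality is costly by itself.

**Lemma 2 (One Requirement at a Time).** Fix $\delta\in(0,1/2)$ and let $N$ be large.

1. Each of the channels $\mathsf e$, $\mathsf w_{\rm orc}$ and $\mathsf w_\alpha$ has an efficiently decodable linear code with gap $O(N^{-1/2})$ and error probability at most $\delta$.
2. With unlimited decoding time, a single linear code achieves this on all of these channels.

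*Proof:* Put $n_0=\lfloor N/2-\sqrt{N\ln(2/\delta)}\rfloor$. By Hoeffding's inequality, at least $n_0$ symbols are good (or unerased), except with probability $\delta/2$.

For the first claim, identify the inner code with $\mathbb F_{2^{b'}}$ and use Reed–Solomon (RS) codes of length $N$ and dimension $n_0$. On $\mathsf e$, let each of $(u_i)$, $(v_i)$ and $(w_i)$ be an RS codeword. On $\mathsf w$, set every $u_i=0$, let $(v_i)$ be an RS codeword, and leave $(w_i)$ unconstrained. The decoder applies (R1), fills in the missing $v_i$, and applies (R2). On $\mathsf w_\alpha$, the encoder also applies $A_\alpha^{-1}$.

For the second claim, take a uniformly random linear map with $K=3n_0b'-3b$. On $\mathsf w$, associate with a candidate codeword $x'$ the residuals
$$y_i+v'_i+F_i(u'_i),\qquad z_i+w'_i+G_i(u'_i,v'_i).$$
Accept the candidate if all residuals of the second kind, and at least $n_0$ of the first kind, have weight at most $t$. For every code, the true message is accepted except with probability $\delta/2+o(1)$.

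For a wrong message, the residuals are jointly uniform. If that message is nonzero, this holds because $x'$ is uniform and independent of the output. If it is zero, it holds because the transmitted codeword is uniform. So some wrong message is accepted with probability at most
$$2^K\,2^N\,2^{-b'(N+n_0)}\le 2^{N-3b}.$$
The same bound holds on each $\mathsf w_\alpha$. On $\mathsf e$, given at least $n_0$ unerased symbols, some wrong message fits the output with probability at most $2^{K-3bn_0}\le2^{-3b}$. These $2^b+2$ bounds sum to $o(1)$, so one code works for all the channels. ∎

The order $N^{-1/2}$ cannot be improved on $\mathsf e$. If $g$ symbols are unerased, a decoder succeeds with probability at most $2^{3bg-K}$, and the central limit theorem applies to $g$.

Our main result describes what happens when both requirements are imposed.

**Theorem 3 (The Price of Universality).** Fix $\delta\in(0,1/2)$. The following statements hold for all large $N$.

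1. There is an explicit linear code with gap $O((\ln N/N)^{1/3})$ that is efficiently decodable, with error probability $o(1)$, on $\mathsf e$ and on both versions of $\mathsf w$.
2. Consider any code with error probability at most $\delta$ on $\mathsf e$. If a decoder making at most $2^{b/\sqrt N}$ queries has error probability at most $\delta$ on $\mathsf w_{\rm orc}$, then
$$\epsilon\ \ge\ \frac1{300}\Big(\frac{\ln N}{N}\Big)^{1/3}. \tag{2}$$
3. Assume LPN. Consider any sequence of linear codes with error probability at most $\delta$ on $\mathsf e$. If efficient decoders have error probability at most $\delta$ on $\mathsf w_{\rm lin}$, then (2) holds.

We prove the first part in Section IV and the other two in Sections V and VI.

## IV. The Staircase

Divide the symbols into $L=\lfloor N/n\rfloor$ groups of size $n$. For $2\le j\le L-1$, let *column* $j$ consist of the $u$-packets of group $j+1$, the $v$-packets of group $j$, and the $w$-packets of group $j-1$. Each column carries an RS codeword over $\mathbb F_{2^{b'}}$ of length $3n$ and dimension
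$$\kappa=\big\lceil 3n/2-3\sqrt{n\ln N}\,\big\rceil .$$
Each of its entries is encoded with the inner code. Every packet outside these columns is zero.

*Proof of Theorem 3, part 1:* Except with probability $1/N$, every group has at least $n/2-\sqrt{n\ln N}$ good (or unerased) symbols. Assume that this is the case.

On $\mathsf e$, each column has at least $\kappa$ unerased entries, so it can be decoded by itself.

On $\mathsf w$, we decode the columns in increasing order. When we reach column $j$, we know the $u$-packets of groups $1,\dots,j$ and the $v$-packets of groups $1,\dots,j-1$. Rule (R2) yields all $w$-packets of group $j-1$. Rule (R1) yields the $v$-packets of the good symbols of group $j$. These are at least $\kappa$ entries of the column, and the RS code supplies the rest.

Finally, $K=(L-2)\kappa b'$, so
$$\epsilon=O\Big(\frac nN+\sqrt{\frac{\ln N}{n}}+\frac{\log N}{N}\Big)=O\Big(\Big(\frac{\ln N}{N}\Big)^{1/3}\Big). \qquad∎$$

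*Discussion:* The staircase loses rate in two ways. It keeps about $n$ symbols partly decoded at any time, which causes a loss $n/N$ at the boundary. It also keeps a margin against fluctuations, which causes a loss $\sqrt{\ln N/n}$. A cleverer decoder might choose its order adaptively, postpone difficult symbols, or save a surplus for later. We show next that such devices gain at most a constant factor.

## V. A Guessing Game

### A. The Rules

The following game records what can be learned from the outputs (1).

**Definition 4 (Guessing Game).** Fix a code. A referee draws a uniform message $M$, with codeword $(u_i,v_i,w_i)_{i\le N}$, and independent fair states $\theta_i$. The player knows the code and has unlimited computing power. It may make two kinds of guesses.

- It may guess $u_i$. If the guess is correct, symbol $i$ becomes *open* and the referee reports $\theta_i$. If the state is good, the referee also hands over $v_i$ and $w_i$.
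- For an open symbol reported as bad, it may guess $v_i$. If the guess is correct, the referee hands over $w_i$.

An incorrect guess is answered with "no". A symbol is *finished* once $w_i$ has been handed over. The player *wins* if it finishes all symbols. ◊

For the rest of this section, fix a code and $\delta<1/2$. We make two assumptions.

- **(A1)** The code has a decoder for $\mathsf e$ with error probability at most $\delta$. We may take it to be deterministic.
- **(A2)** Some randomized strategy with at most $Q\le 2^{2b/\sqrt N}$ guesses wins with probability at least $1-\delta$.

Here is the idea. By (A1), the packets of the good symbols describe the message, using about $\epsilon N$ packets more than the minimum. A packet that the player can guess need not be written down. We will occasionally report a good symbol as bad. The player cannot notice a few such lies, so it will guess packets that it would otherwise have been given. Each of these shortens the description.

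Too many lies in one game would make the player fail. We therefore replay the game many times, and each time lie only about symbols that have never been opened.

**Definition 5 (Replay).** Put
$$J=\lfloor N/(2n)\rfloor,\qquad \gamma=\sqrt{\ln J/(2n)}.$$
Draw the message, the states and the random seed of the strategy once. Independently *mark* each symbol with probability $\gamma$.

A *run* plays the game from the beginning, with this message and seed. A symbol is *new* in a run if no earlier run opened it. The run is cut off as soon as it has opened $n$ new symbols, in which case it is *complete*. Otherwise it ends when the strategy halts.

In an *honest* run, the referee follows the rules. In a *disguised* run, it treats every new, good, marked symbol as bad, and treats all other symbols honestly. A *round* is a disguised run followed by an honest run. The replay consists of $J$ rounds, but it stops after the first incomplete honest run. ◊

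At the end of each run, we record two numbers.

- $P$ is the number of bad symbols that have been opened but not finished in any run so far.
- $T$ is the number of good symbols whose packet $v_i$ was first learned through a correct guess.

### B. Guesses Compress the Message

**Lemma 6 (Upper Bound).** With probability at least $1-\delta-o(1)$, at the end of every run we have
$$P+T\le \epsilon N+5N^{3/5}.$$

*Proof:* Fix the states, the marks and the seed. These are independent of $M$. For any run of the replay, we describe $M$ by four items:

1. The number of that run.
2. The positions, among all guesses up to the end of that run, of the correct guesses of packets not learned before.
3. The packets handed over up to that time that were not learned before, in order.
4. The remaining unknown packets of all good symbols, in order.

From items 1–3 we can reproduce the replay without knowing $M$. A guess of a known packet is checked directly. Any other guess is correct exactly when its position is listed. With item 4 we then know all good symbols. We give these to the decoder of (A1), with the bad symbols erased. This returns $M$ outside a single event of probability at most $\delta$, which does not depend on the chosen run.

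Let us count the packets in items 3 and 4. Let $g$ be the number of good symbols. Let $O_+$ and $O_-$ be the numbers of good and bad symbols opened so far. Of the $3g$ packets of good symbols, $O_++T$ were learned by guessing. A bad symbol contributes one packet if it has been finished and none otherwise. So the count is
$$\Pi=3g-O_+-T+O_--P. \tag{3}$$

There are at most $N$ runs and $NQ$ guesses, and item 2 has at most $2N$ entries. Pad the list of packets to length $\ell=\lfloor K/b-N^{3/5}\rfloor$. We see that at most
$$N(NQ+1)^{2N}2^{b\ell}$$
messages are recovered from a description with $\Pi\le\ell$. The logarithm of $N(NQ+1)^{2N}$ is $O(b\sqrt N)$, so these messages form a fraction $o(1)$ of all $2^K$. Hence, with probability at least $1-\delta-o(1)$, every run satisfies
$$\Pi>K/b-N^{3/5}=3N/2-\epsilon N-N^{3/5}. \tag{4}$$

Now fix instead the message and the seed. The replay looks at the state of a symbol only when that symbol is opened. The states, listed in order of first opening, are therefore an initial segment of a sequence of fair coin flips. By Kolmogorov's inequality, with probability $1-o(1)$ we have $|O_+-O_-|\le N^{3/5}$ at all times, and also $g\le N/2+N^{3/5}$. Combining these bounds with (3) and (4) proves the claim. ∎

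### C. A Winning Player Saves Many Packets

**Lemma 7 (Lower Bound).** With probability at least $1-\delta-o(1)$, at the end of some run we have
$$P+T\ge\min\Big\{\frac n{24},\ \frac{J\gamma n}{48}\Big\}.$$

*Proof:* We show that all rounds are played, that most disguised runs are complete, and that each complete disguised run contributes to $P$ or to $T$.

*All rounds are played.* Let $O^*$ be the set of symbols that the strategy opens in an honest game without a cutoff. Before each honest run, at most $2nJ-n\le N-n$ symbols have been opened. If the strategy wins, then $O^*$ contains every symbol, so every honest run is complete. By (A2), all $J$ rounds are played with probability at least $1-\delta$.

*Most disguised runs are complete.* Let $O_j$ be the set of symbols opened before round $j$. Let $\mathcal H_j$ consist of the message, the seed, and the history so far, including the states and marks of the symbols in $O_j$. Given $\mathcal H_j$, the states and marks of the other symbols still have their original product distribution. Define
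$$S_j=\{\text{round }j\text{ is played and }|O^*\setminus O_j|<n\},\qquad p_j=\Pr(S_j\mid\mathcal H_j).$$
On $S_j$, the honest run of round $j$ is incomplete, and the replay stops. The events $S_j$ are therefore disjoint, and
$$\mathbb E\sum_{j=1}^J p_j\le1. \tag{5}$$

Condition on a history $\mathcal H_j$ for which round $j$ is played. The next run is determined by the sequence $\sigma$ of states reported for its new symbols. If it opens fewer than $n$ of them, pad $\sigma$ to length $n$ with independent reports of the same distribution. Let $\mathcal I$ be the set of sequences for which the run is incomplete.

Under honest reporting, $\sigma$ would be uniform and $\mathcal I$ would have probability $p_j$. Under disguised reporting, the entries of $\sigma$ are independent, and each is bad with probability $(1+\gamma)/2$. The likelihood ratio between these two distributions has second moment $(1+\gamma^2)^n\le\sqrt J$ under the uniform one. By the Cauchy–Schwarz inequality,
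$$\Pr(\text{disguised run }j\text{ is incomplete}\mid\mathcal H_j)\le J^{1/4}\sqrt{p_j}.$$
Applying Cauchy–Schwarz again, and then (5), the expected number of incomplete disguised runs is at most
$$J^{1/4}\,\mathbb E\sum_j\sqrt{p_j}\le J^{3/4}.$$
Thus, with probability $1-o(1)$, fewer than $J/2$ of them are incomplete.

*Complete disguised runs contribute.* Except with probability $e^{-n/18}$, the sequence $\sigma$ has at least $n/3$ bad entries. Condition on $\mathcal H_j$ and on such a sequence $\sigma\notin\mathcal I$. This determines which new symbols were reported as bad and which of those were finished during the run. Each symbol reported as bad is in fact good with probability $\gamma/(1+\gamma)\in[\gamma/2,1/2]$, independently of the others.

There are two cases.

- At least $n/6$ of these symbols are unfinished. By the Chernoff bound, except with probability $e^{-n/96}$, at least $n/24$ of the unfinished ones are truly bad. Then $P\ge n/24$ at the end of this run.
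- At least $n/6$ of these symbols are finished. Except with probability $e^{-\gamma n/96}$, at least $\gamma n/24$ of the finished ones are good. They were new, so their $v$-packets were first learned by guessing. Then $T$ grows by at least $\gamma n/24$.

Since $\gamma n\ge N^{1/3}$, the exceptional probabilities sum to $o(1)$ over all rounds. If the first case ever occurs, we are done. Otherwise the second case occurs at least $J/2$ times. As $T$ never decreases, it then reaches $J\gamma n/48$. ∎

We can now combine the two bounds.

**Lemma 8 (Converse for the Game).** If (A1) and (A2) hold and $N\ge N_0(\delta)$, then (2) holds.

*Proof:* The events of Lemmas 6 and 7 both have probability above $1/2$, so they intersect. We have $\ln J\sim\frac13\ln N$ and $n^{3/2}\sim N\sqrt{\ln N}$. It follows that $J\gamma n\sim n/(2\sqrt6)$. Therefore
$$\epsilon N\ \ge\ (1-o(1))\frac{n}{96\sqrt6}-5N^{3/5}\ \ge\ \frac n{300}. \qquad∎$$

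*Discussion:* The two cases in Lemma 7 correspond to the two losses of the staircase. A large $P$ means that many symbols are partly decoded at once. A large $T$ means that the strategy repeatedly had a margin it did not need.

## VI. From Decoders to Players

It remains to turn a decoder for $\mathsf w$ into a strategy for the game.

### A. Arbitrary Codes

For $\mathsf w_{\rm orc}$, a query is informative only if it hits the transmitted value. It can therefore be treated as a guess.

*Proof of Theorem 3, part 2:* The pairs $(y_i,z_i)$ are uniform and independent of the message, the states and the noise packets. Given all of these, the functions satisfy
$$F_i(u_i)=y_i+v_i+e_i\quad\text{for good }i,\qquad G_i(u_i,v_i)=z_i+w_i+e'_i\quad\text{for all }i. \tag{6}$$
All their other values are independent and uniform.

The player samples $y_i,z_i,e_i,e_i'$ and runs the decoder. On a query $F_i(\hat u)$, it guesses $u_i=\hat u$. On a query $G_i(\hat u,\hat v)$, it does the same. If that guess is correct and the symbol is bad, it also guesses $v_i=\hat v$. The referee's answers tell the player whether the queried value is one of those in (6), and in that case they allow it to compute the value. Otherwise the player returns a uniform packet, answering repeated queries consistently.

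This simulation is exact. If the decoder finds $M$, the player finishes all symbols with at most $2N$ further guesses. It uses at most $2\cdot2^{b/\sqrt N}+2N\le 2^{2b/\sqrt N}$ guesses in total. So (A2) holds and Lemma 8 applies. ∎

### B. Linear Codes

On $\mathsf w_{\rm lin}$ the decoder sees the matrices, and it might exploit the algebraic structure of the code. We show that doing substantially better than a simple strategy for the game would solve LPN.

For a linear code, regard $u_i,v_i,w_i$ as linear maps on the message space $\mathbb F_2^K$. Fix the states. Every $z_i$, and every $y_i$ of a good symbol, has the form
$$R(M)+H\Lambda(M)+\text{noise}. \tag{7}$$
Here $H$ is a uniform matrix, and $(\Lambda,R)$ is either $(u_i,v_i)$ or $((u_i,v_i),w_i)$.

**Lemma 9 (Embedding).** Fix the states, and let $B:\mathbb F_2^k\to\mathbb F_2^K$ be linear and injective. Suppose that for each output (7), either $\Lambda B$ is injective or both $\Lambda B$ and $RB$ are zero. Suppose also that a decoder of size $S$ succeeds with probability $p$ given these states.

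Then a circuit of size $S+\mathrm{poly}(N,K)$ solves LPN with probability at least $p$, for dimension $k$, noise rate $1/N$ and $2Nb$ samples.

*Proof:* Let $s$ be the secret. Choose a uniform message $M_0$. We simulate the transmission of $M=M_0+Bs$, which is also uniform.

If $\Lambda B$ and $RB$ are zero, the output (7) does not depend on $s$, so we sample it directly. We also sample the outputs $y_i$ of bad symbols directly.

If $\Lambda B$ is injective, take $b$ fresh samples $(A,As+e)$. Choose $H$ uniformly among the solutions of
$$H\Lambda B=A+RB.$$
The linear map $H\mapsto H\Lambda B$ is onto and $A$ is uniform, so $H$ is uniform. We can compute
$$(As+e)+H\Lambda(M_0)+R(M_0)=R(M)+H\Lambda(M)+e,$$
which is the required output.

The message, the matrices and the noise packets are independent, so the simulation is exact. Whenever the decoder returns $M$, we obtain $s$ from $Bs=M+M_0$. Finally, we fix the best choice of our own random bits. ∎

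We find $B$ by the following observation. Suppose that at most $2N$ linear maps each have rank at least $2k$ on a subspace $D$. Then some linear $B:\mathbb F_2^k\to D$ makes all the compositions injective. Indeed, a uniformly random $B$ fails with probability at most
$$2N\cdot 2^k\cdot2^{-2k}<1. \tag{8}$$

*Proof of Theorem 3, part 3:* The error probability on $\mathsf e$ is below $1/2$, so the encoder is injective and $K\le3bN$.

Consider the following strategy. Let $D$ be the subspace of messages on which all packets learned so far vanish. The player knows the coset $M+D$. It looks for the first symbol $i$ such that either

- $i$ is not open and $u_i$ has rank below $2k$ on $D$, or
- $i$ is open and unfinished and $v_i$ has rank below $2k$ on $D$.

It tries all values that this packet takes on $M+D$, updates $D$, and repeats. It halts when no such symbol remains. This takes at most $2N2^{2k}\le2^{2b/\sqrt N}$ guesses. The successive subspaces $D$, and whether the player wins, depend only on the states.

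Put $\delta'=(\delta+1/2)/2$. If the strategy wins with probability at least $1-\delta'$, then Lemma 8, applied with $\delta'$, gives (2).

Otherwise, with probability at least $\delta'-\delta$, the strategy loses while the decoder succeeds. Fix losing states for which the decoder succeeds with conditional probability at least $\delta'-\delta$. Let $D$ be the final subspace. All packets of a finished symbol vanish on $D$. For every output (7) of an unfinished symbol, $\Lambda$ has rank at least $2k$ on $D$, since the strategy has halted. At least one symbol is unfinished, so the map $B$ provided by (8) is injective and meets the conditions of Lemma 9.

We obtain a polynomial-size circuit that solves LPN with probability at least $\delta'-\delta$. By assumption, this happens for only finitely many $N$. ∎

### C. A Variation with Many Channels

Scheme II of [7] reduces the class of BMS channels to a finite set by compactness. When the alphabet grows, a class can have exponentially many members, and the price of universality can be much higher.

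By Lemma 2, each $\mathsf w_\alpha$ has an efficient linear code carrying about $3N/2$ packets. Moreover, one code of this size works for all $\alpha$ if decoding time is unlimited. With both requirements, almost nothing can be sent.

**Corollary 10 (Vanishing Efficient Compound Rate).** Assume LPN and fix $\delta<1/2$. Suppose that a sequence of linear codes has, for every $\mathsf w_\alpha$, a decoder with error probability at most $\delta$, and that the sizes of these decoders are bounded by one polynomial in $N$. Then $K\le2b$ for all large $N$.

*Proof:* As before, the encoder is injective. Start with $D=\mathbb F_2^K$. While some symbol $x_i=(u_i,v_i,w_i)$ has rank strictly between $0$ and $2k$ on $D$, replace $D$ by $D\cap\ker x_i$. This removes at most $2kN=2b$ dimensions.

Suppose that $K>2b$. Then the final $D$ is nonzero, so some symbol does not vanish on it. By (8), choose $B$ such that $x_iB$ is injective for every symbol that does not vanish on $D$.

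For each such $i$ and each $s\neq0$, the expression
$$u_i(Bs)+\alpha\, v_i(Bs)+\alpha^2w_i(Bs)$$
is a nonzero polynomial in $\alpha$, with at most two roots. Since $2N2^k<2^b$, some $\alpha$ avoids all these roots. Compose the code with $A_\alpha$. Lemma 9 then applies for every choice of states, and for some choice the decoder for $\mathsf w_\alpha$ succeeds with probability at least $1-\delta$. For large $N$ this contradicts LPN. ∎

## VII. Discussion and Open Questions

For our pair of channels, a gap $\epsilon$ requires a blocklength of order $\epsilon^{-3}\log(1/\epsilon)$, and the staircase is optimal up to a constant factor. Consequently, no general method can make efficient codes universal while preserving their scaling exponent.

The question in [7] was posed for binary inputs, and we have not settled that case. We use large packets in two places. In Lemma 6, recording the position of a guess must be much cheaper than recording a packet. In Lemma 9, the channel must supply enough randomness to hold an LPN instance. We conjecture that 3 is also the best exponent for efficient universal codes on BMS channels. By Theorem 3, a construction that does better would have to rely on the small alphabet, or on some other feature that our channels lack.

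A second question concerns nonlinear codes. We cover them when the interference is given by an oracle. For explicit matrices, our reduction uses linearity to absorb the term $R(M)$ in (7). It would be interesting to remove this restriction under a standard assumption.
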